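\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
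\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Circle packing and Riemann uniformization in ergodic\\
scale-free environments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holden and Yu showed that an infinite planar map in an ergodic scale-free
environment is, up to a deterministic linear map, close on large scales to its
circle packing and to its Riemann uniformization embedding. We give a short
proof which treats both embeddings at once and uses neither random walks nor
harmonic correctors. We fix the scale of the embedding by least squares, and
then apply the ergodic theorem to the embedding itself. For triangulations, the
fourth power of the degree in the moment hypothesis disappears in the case of
circle packing, and becomes a squared logarithm in the case of uniformization.
\end{abstract}

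\tableofcontents

\section{Introduction}

An infinite triangulation has two classical conformal drawings in the plane.
One may represent its vertices by tangent disks, or one may build a surface from
equilateral triangles and uniformize it. A random triangulation often comes with
a third drawing, for instance as the adjacency graph of a random collection of
cells. Do these drawings agree on large scales?

Ivrii and Markovi\'c \cite{IM} answered this for circle packings of finite random
Delaunay triangulations. Holden and Yu \cite{HY} answered it for both embeddings
in the ergodic scale-free environments of Gwynne, Miller and Sheffield
\cite{GMS}, where cells need not have a typical size. Their result is an input to
the convergence of random planar maps to Liouville quantum gravity; see
\cite{HYtree}. For circle packing, they show that one weighted random walk
converges to Brownian motion both on the cells and on the packing, and then prove
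a Liouville theorem. For uniformization, they construct a harmonic corrector,
prove that it is sublinear, and identify the resulting harmonic function.

In this paper we deduce both results from one length-area inequality, the
convergence of a sequence of orthogonal projections, and the ergodic theorem.
Beyond standard measure theory and martingale convergence, we use only the
existence and uniqueness of the two embeddings and Koebe's $1/4$ theorem. No
result of \cite{HY} or \cite{GMS} is assumed.

Sections~\ref{sec:embeddings} and~\ref{sec:cells} describe the setting.
Section~\ref{sec:results} states the results, and Section~\ref{sec:outline}
outlines the proof and the sources of its ideas.

\subsection{Discrete conformal embeddings}\label{sec:embeddings}

Planar maps are oriented and have finite vertex and face degrees. A map has
\emph{whole-plane topology} if it is one-ended and its closed faces form a
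surface homeomorphic to the plane. An \emph{infinite plane triangulation} is such
a map with no loops and with all faces of degree three. It is \emph{simple} if it
has no multiple edges.

A \emph{circle packing} of a simple infinite plane triangulation is a family of
closed disks with disjoint interiors, one for each vertex, in which two disks are
tangent exactly when their vertices are adjacent. Joining the centers of tangent
disks embeds the triangulation, and the union of the closed faces is called the
carrier. By \cite{Sch91,HS93,HS95}, there is an orientation-preserving packing
whose carrier is either $\C$ or the unit disk $\D$. In the first case the
triangulation is \emph{circle packing parabolic}, and this packing is unique up
to the maps $x\mapsto\alpha x+\beta$ with $\alpha\in\C\setminus\{0\}$ and
$\beta\in\C$.

Gluing unit equilateral triangles according to an infinite plane triangulation
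gives a simply connected Riemann surface $M$, with the chart
$z\mapsto z^{2\pi/\theta}$ at a vertex of cone angle $\theta$. By the
uniformization theorem, there is a conformal bijection $\varphi$ from $M$ onto
$\C$ or $\D$. In the first case $M$ is \emph{parabolic}, and $\varphi$ is unique
up to the same maps $x\mapsto\alpha x+\beta$.

Once normalized at a root edge, each parabolic embedding is the unique solution
of a family of Borel conditions. It is therefore a Borel function of the rooted
map; compare \cite[Section 3.4.1]{AHNR}.

\subsection{Ergodic scale-free cell configurations}\label{sec:cells}

We use the definitions of \cite{HY}, omitting conductances, which play no role.

\begin{definition}
A \emph{cell configuration} $\cH$ is a locally finite cover of $\C$ by compact
connected sets with nonempty interiors, called cells, any two of which meet in a
Lebesgue null set. It comes with a planar map whose vertices are the cells,
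called the \emph{associated map}. Adjacent cells must intersect, but intersecting
cells need not be adjacent.
\end{definition}

We write $\cH(A)$ for the set of cells meeting $A$, $H_z$ for the cell containing
$z$ (unique for a.e.\ $z$, and a.s.\ unique for $z=0$), and $c(H)$ for the center
of mass of $H$. Configurations carry the metric of \cite[(1.1)]{HY}. In this
metric, $\cH_n\to\cH$ if, for arbitrarily large $r$, the cells of $\cH(B(0;r))$
and the map they span are carried to those of $\cH_n(B(0;r))$ by homeomorphisms
of $\C$ tending uniformly to the identity. Translations and dilations act
continuously. We consider random configurations with the following properties.

\begin{enumerate}[(I)]
\item \emph{Translation invariance modulo scaling.} There are increasing open
squares or disks $U_j$, possibly random and depending on $\cH$, with union $\C$
and the following property. If $z_j$ is uniform in $U_j$ given $(\cH,U_j)$, then
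$C_j(\cH-z_j)\to\cH$ in law for some random $C_j>0$.
\item \emph{Ergodicity modulo scaling.} Every measurable real function of $\cH$
which is unchanged by translations and dilations is a.s.\ constant.
\item \emph{Connectivity along macroscopic lines.} Almost surely, for every
$\e>0$ and all large $r$, the set $\cH(I)$ spans a connected subgraph for every
horizontal or vertical segment $I\subseteq B(0;r)$ of length at least $\e r$.
\end{enumerate}
We call $\cH$ \emph{rotation invariant} if $e^{i\theta_0}\cH$ has the law of
$\cH$ for some $\theta_0\in(0,2\pi)\setminus\{\pi\}$.

\subsection{Main results}\label{sec:results}

\begin{theorem}\label{thm:pack}
Let $\cH$ satisfy (I)--(III), let its associated map be a simple infinite plane
triangulation, and assume that
\begin{equation}\label{eq:moment}
\E\Big[\frac{\diam(H_0)^2}{\area(H_0)}\Big]<\infty .
\end{equation}
Then the map is a.s.\ circle packing parabolic. There is a deterministic matrix
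$\bA$ with $\det\bA=\pm1$ such that a.s.\ some circle packing, with centers
$p(H)$, satisfies
\[
\lim_{r\to\infty}\frac1r\max_{H\in\cH(B(0;r))}|\bA c(H)-p(H)|=0 ,
\]
and the largest of its disks meeting $B(0;r)$ has diameter $o(r)$. If $\cH$ is
rotation invariant, one can take $\bA=\diag(1,\pm1)$.
\end{theorem}

\begin{theorem}\label{thm:unif}
Let $\cH$ satisfy (I)--(III), let its associated map be an infinite plane
triangulation, and assume that
\[
\E\Big[\frac{\diam(H_0)^2}{\area(H_0)}\log^2\deg(H_0)\Big]<\infty .
\]
Then its Riemann surface $M$ is a.s.\ parabolic. There is a deterministic matrix
$\bA$ with $\det\bA=\pm1$ such that a.s.\ some conformal bijection
$\varphi:M\to\C$ satisfies
\[
\lim_{r\to\infty}\frac1r\max_{H\in\cH(B(0;r))}|\bA c(H)-\varphi(v_H)|=0,
\qquad
\lim_{r\to\infty}\frac1r\max_{e}\diam\varphi(e)=0 .
\]
Here $v_H\in M$ is the vertex of $H$, and $e\subseteq M$ ranges over the edges
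joining cells of $\cH(B(0;r))$. If $\cH$ is rotation invariant, one can take
$\bA=\diag(1,\pm1)$.
\end{theorem}

These contain Theorems 1.6 and 1.7 of \cite{HY}, which have the same conclusions
and assume that $\E[\diam(H_0)^2\deg(H_0)^4/\area(H_0)]<\infty$. In
Section~\ref{sec:ext} we also recover the versions for general planar maps,
\cite[Theorems 1.8 and 1.9]{HY}, again under a weaker moment bound. We do not
treat the variant of (III) considered in \cite[Section 5.3]{HY}.

\subsection{Outline}\label{sec:outline}

If the increments of the embedding were stationary and integrable, the ergodic
theorem would show that it is asymptotically linear. The obstacle is that the
embedding is defined only up to $x\mapsto\alpha x+\beta$. Increments do not see
$\beta$, and the argument of $\alpha$ can be chosen uniformly at random. What
remains is to choose $|\alpha|$ without reference to the origin. For general
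unimodular triangulations such a choice can be impossible, as Khezeli \cite{Khe}
showed.

\medskip\noindent
In \textbf{Section~\ref{sec:pre}} we isolate three elementary properties shared
by the two embeddings. We also prove the ergodic theorem that we need. The mass
transport principle, the dyadic blocks, the backward martingale and the absence
of macroscopic cells all come from \cite{GMS}.

\medskip\noindent
In \textbf{Section~\ref{sec:main}} we prove both theorems. On each large block we
scale the embedding so that its pieces best fit the cells, in the sense of least
squares. These fits are projections onto decreasing subspaces, so they converge.
A length-area inequality shows that the limit is not zero. The limit is the
required scale, and the ergodic theorem then applies.

\medskip\noindent
In \textbf{Section~\ref{sec:ext}} we check the three properties for general maps.

\medskip
Length-area arguments for circle packings go back to \cite{RS,HS96}. Their use on
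cell configurations, with Koebe's estimates at each vertex, is in
\cite[Section 4.1]{HY}; see also \cite{GR}. Our final identification of $\bA$
follows \cite[Section 4.4]{HY}. Property (D3) below is a form of Schramm's
fatness \cite{Sch95}, and Lemma~\ref{lem:length} acts as a reverse H\"older
inequality, in the spirit of \cite{Geh}. The search for a scale is guided by the
principle that a tight cocycle is a coboundary \cite{MS}. The main new step is
Proposition~\ref{prop:scale}, which finds this scale by least squares.

\section{Preliminaries}\label{sec:pre}

\subsection{Circle packings and Riemann surfaces as drawings}

For a set $V$ of vertices, let $\partial V$ be the set of vertices outside $V$
which have a neighbor in $V$.

\begin{definition}
Let $\kappa\ge1$ be a function on the vertices of an infinite planar map. A
\emph{$\kappa$-drawing} is a family of compact sets $P_v\subseteq\C$, called
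\emph{tiles}, with diameters $\ell(v)>0$ and the following properties.
\begin{enumerate}[(D1)]
\item Tiles of adjacent vertices intersect.
\item If $V$ is finite, the tiles of $V$ lie in the convex hull of the tiles of
$\partial V$.
\item For every $r>0$ and every closed disk $B$ of radius $r$,
\[
\sum_{v:\,P_v\cap B\ne\emptyset}\frac{(\ell(v)\wedge r)^2}{\kappa(v)}\le r^2 .
\]
\end{enumerate}
\end{definition}

These properties are preserved by the maps $x\mapsto\alpha x+\beta$. We write
$2B$ for the disk concentric with $B$ and of twice the radius.

\begin{lemma}\label{lem:koebe}
Let $U_i\subsetneq\C$ be simply connected domains, with no point in more than
three of them. Give each its hyperbolic metric, normalized to be
$|dz|/(1-|z|^2)$ on $\D$. Let $P_i\subseteq U_i$ be compact and of hyperbolic
diameter at most $\Lambda_i$, where $\Lambda_i\ge1$. Then the sets $P_i$ satisfy
(D3) with $\kappa(i)=768\Lambda_i^2$.
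\end{lemma}

\begin{proof}
Let $x\in P_i\cap B$ and $s=(\ell(i)\wedge r)/2$. Choose $y\in P_i$ with
$|x-y|\ge s$. By Koebe's $1/4$ theorem, the hyperbolic geodesic from $x$ to $y$
satisfies $\int|dz|/\dist(z,\partial U_i)\le4\Lambda_i$. Up to its exit from
$B(x;s)$ it has Euclidean length at least $s$. So this arc contains a point at
distance at least $s/(4\Lambda_i)$ from $\partial U_i$, and $U_i\cap2B$ contains
a disk of that radius. The areas of these disks sum to at most $3\cdot4\pi r^2$.
\end{proof}

\begin{lemma}\label{lem:drawings}
\begin{enumerate}[(a)]
\item The disks of a circle packing as in Section~\ref{sec:embeddings} form a
$16$-drawing.
\item Let $\varphi$ uniformize the surface $M$ of an infinite plane
triangulation. Let $K_v\subseteq M$ be the union of the closed sectors of radius
$1/2$ at the corners at $v$. Then the sets $\varphi(K_v)$ form a $\kappa$-drawing
with $\kappa(v)=C\log^2\deg(v)$, for an absolute constant $C$.
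\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the triangulation is embedded onto a domain. Each tile contains its
vertex, and each edge is covered by the tiles of its endpoints. This gives (D1).

The open star of $v$ is the union of $v$ and the open edges and faces at $v$. Its
boundary consists of the sides opposite $v$, so it is covered by the tiles of the
neighbors of $v$. Moreover, $P_v$ lies in the open star. This is clear in (b). In
(a) it holds because a side opposite $v$ lies in the interiors of two other
disks, except at their point of tangency, which belongs to no third disk. Thus a
nonconstant linear function exceeds its maximum over $P_v$ on some neighboring
tile. Its maximum over the tiles of $V\cup\partial V$ is therefore attained on a
tile of $\partial V$, which is (D2).

For (D3) in (a), note that a disk meeting $B$ contains a disk of diameter
$\ell(v)\wedge r$ inside $2B$, and compare areas. In (b), let $U_v$ be the union
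of the sectors of points at distance less than $\sqrt3/2$ from the corners at
$v$. It lies in the open star, so each point belongs to at most three of these
sets. The chart $z\mapsto(2z/\sqrt3)^{6/\deg(v)}$ maps $U_v$ onto $\D$, and maps
$K_v$ onto the closed disk of radius $t=3^{-3/\deg(v)}$. Since $\deg(v)\ge2$, the
hyperbolic diameter $\log\frac{1+t}{1-t}$ is $O(\log\deg(v))$. Now apply
Lemma~\ref{lem:koebe}.
\end{proof}

\subsection{Ergodic averages over dyadic squares}\label{sec:ergodic}

Assume (I) and \eqref{eq:moment}. The results of this subsection are versions of
results in \cite{GMS}. We prove them because our configurations carry additional
data.

An \emph{environment} $\omega$ consists of $\cH$ and possibly further data,
sampled given $\cH$ by a rule which commutes with translations and dilations. A
measurable construction from $\omega$ is \emph{covariant} if it commutes with
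these maps. A random variable is \emph{invariant} if they leave it unchanged, and
\emph{scale invariant} if dilations do. For a random variable $X$ and a square
$Q$ of side length $|Q|$, we put
\[
X(z)=X(\omega-z),\qquad \av XQ=|Q|^{-2}\int_QX(z)\,dz .
\]

\begin{lemma}[Mass transport]\label{lem:mtp}
Let $f\ge0$ be measurable, and suppose that
$f(C(\omega-u),C(z-u),C(w-u))=C^{-2}f(\omega,z,w)$ for all $C>0$ and $u\in\C$.
Then $\E\int f(\omega,0,w)\,dw=\E\int f(\omega,w,0)\,dw$.
\end{lemma}

\begin{proof}
Integrating out the further data, we may take $\omega=\cH$. For a function $g$ of
a configuration and a unit vector $u$, set
\[
\Phi_g(\cH)=\int g\Big(\frac{\cH}{|w|},\frac w{|w|}\Big)\frac{dw}{|w|^2},
\qquad g^*(\cH,u)=g(\cH-u,-u).
\]
For $g(\cH,u)=f(\cH,0,u)$, the claim reads $\E\Phi_g=\E\Phi_{g^*}$. This is an
identity between two measures. Put $s(\cH)=\min_H\max_{z\in H}|z|$, a positive
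continuous function with $s(C\cH)=Cs(\cH)$. It suffices to treat bounded
continuous $g$ which vanish unless $s(\cH)$ and $s(\cH-u)$ lie in $[1/q,q]$, for
some $q$. Then $\Phi_g$ and $\Phi_{g^*}$ are bounded, continuous and scale
invariant. By (I), their expectations are the limits of their expectations at
$\cH-z_j$.

Given $(\cH,U_j)$, the mean of $\Phi_g(\cH-z_j)$ is an integral over pairs
$(z,z')\in U_j\times\C$, where $z'=z+w$. Exchanging $z$ and $z'$ turns the part
with $z'\in U_j$ into the corresponding part for $g^*$. The expectations of the
remaining parts are at most a constant times
$\bP[\dist(z_j,\partial U_j)\le qs_j]$, where $s_j=s(\cH-z_j)$.

For fixed $t$, the number of cells meeting $\ol{B(z_j;ts_j)}$ is an upper
semicontinuous, scale invariant function of $\cH-z_j$, so it is tight. The number
of cells meeting $U_j$ tends to infinity. Hence $s_j/\diam U_j\to0$ in
probability. As $z_j$ is uniform in a square or a disk, the last probability
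tends to $0$.
\end{proof}

From now on the environment includes an independent \emph{uniform dyadic system}
$\cD$. To define it, take a square $S_0$ whose side has length $2^\sigma$, with
$\sigma$ uniform in $[0,1]$, placed so that the origin is uniform in it. For
$k\ge0$, let $S_{k+1}$ be uniform among the four squares having $S_k$ as a
quadrant. Then $\cD$ consists of the $S_k$ and all their dyadic descendants. Its
law is invariant under translations and dilations, and a.s.\ $S_k\uparrow\C$. All
squares are closed and have sides parallel to the axes.

We call a sequence of squares $Q_n$ \emph{macroscopic} if $|Q_n|\to\infty$ and
$\dist(0,Q_n)=O(|Q_n|)$.

\begin{lemma}\label{lem:small}
\begin{enumerate}[(a)]
\item Almost surely, the largest cell meeting $B(0;r)$ has diameter $o(r)$.
\item Let $\cB\subseteq\cD$ be covariant, and suppose that a.s.\ $S_k\notin\cB$
for all large $k$. Then a.s.\ each square of $\cB$ lies in a maximal one, and
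$\cB$ contains no macroscopic sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b), maximal squares exist because the ancestors of any square are eventually
the $S_k$. Let $\mathcal R$ be either $\cH$ or the family of maximal squares of
$\cB$. Its members overlap in null sets. Let $R_z$ be the member containing $z$,
and apply Lemma~\ref{lem:mtp} to
$f=\one\{\dist(w,R_z)\le q\diam R_z\}/\area(R_z)$, taken to be $0$ if there is no
such member. This gives
\[
\E\,\#\{R\in\mathcal R:\dist(0,R)\le q\diam R\}
\le\pi(q+1)^2\,\E\Big[\frac{\diam(R_0)^2}{\area(R_0)};\,R_0\text{ exists}\Big]
<\infty .
\]
So a.s.\ the set on the left is finite for every $q\in\mathbb N$, which proves
both claims.
\end{proof}

Let $\mu(Q)=\int_Qdz/\area(H_z)$, the number of cells in $Q$ counted with
fractions. For $m\in\mathbb N$, the \emph{$m$-blocks} are the maximal squares of
$\cD$ with $\mu(Q)\le m$. They form a covariant, locally finite partition of the
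plane, which becomes coarser as $m$ grows. Let $T_m$ be the $m$-block containing
$0$, so that $T_m\uparrow\C$. Lemma~\ref{lem:mtp}, applied to
$f=X(z)|T|^{-2}\one\{w\in T\}$ with $T$ the $m$-block containing $z$, gives
\begin{equation}\label{eq:block}
\E[X]=\E[\av X{T_m}]
\end{equation}
for every scale invariant $X$ which is nonnegative or integrable.

\begin{lemma}[Ergodic theorem]\label{lem:ergodic}
Let $X$ be scale invariant and integrable. There is an invariant, a.s.\ finite
random variable $\ol X$ such that a.s.\ $\av X{Q_n}\to\ol X$ for every
macroscopic sequence in $\cD$. If $X>0$ on an invariant event and $X=0$ elsewhere,
then $\ol X>0$ a.s.\ on that event.
\end{lemma}

\begin{proof}
Put $X_m=\av X{T_m}$ and $\mathcal F_m=\sigma(X_n:n\ge m)$. A bounded Borel
function $Z$ of $(X_n)_{n\ge m}$ satisfies $Z(z)=Z$ for a.e.\ $z\in T_m$. So
\eqref{eq:block} gives $\E[XZ]=\E[X_mZ]$, that is, $X_m=\E[X\mid\mathcal F_m]$.
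By backward martingale convergence, $X_m\to\E[X\mid\bigcap_m\mathcal F_m]$ a.s.

By Lemma~\ref{lem:small}(a), for large $k$ the set $S_{k+1}\setminus S_k$
contains a whole cell. Then $\mu(S_{k+1})\ge\mu(S_k)+1$, so $S_k$ is one of the
$T_m$. Thus $\av X{S_k}$ converges a.s.\ to the invariant variable
$\ol X:=\limsup_k\av X{S_k}$. Now apply Lemma~\ref{lem:small}(b) to
$\{Q\in\cD:|\av XQ-\ol X|>\e\}$ for rational $\e>0$. The last claim holds because
$\ol X$ is a conditional expectation of $X$, so that $\E[X;\,\ol X=0]=0$.
\end{proof}

\section{Convergence of cell configurations under both embeddings}
\label{sec:main}

Theorems~\ref{thm:pack} and~\ref{thm:unif} are special cases of the following.

\begin{theorem}\label{thm:general}
Let $\cH$ satisfy (I)--(III). Let $\kappa(H)\ge1$ be a measurable function of the
associated map rooted at $H$, such that
\begin{equation}\label{eq:kappa}
\E\Big[\frac{\diam(H_0)^2}{\area(H_0)}\,\kappa(H_0)\Big]<\infty .
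\end{equation}
\begin{enumerate}[(a)]
\item Almost surely, the associated map has no bounded $\kappa$-drawing.
\item Suppose that the associated map a.s.\ determines, measurably, a
$\kappa$-drawing up to the maps $x\mapsto\alpha x+\beta$. Then there is a
deterministic $\bA$ with $\det\bA=\pm1$ such that a.s.\ one of these drawings
satisfies
\begin{equation}\label{eq:general}
\max_{H\in\cH(B(0;r))}\ \max_{x\in P_H}|\bA c(H)-x|=o(r),
\end{equation}
and its tiles meeting $B(0;r)$ have maximal diameter $o(r)$. If $\cH$ is rotation
invariant, one can take $\bA=\diag(1,\pm1)$.
\end{enumerate}
\end{theorem}

Given a $\kappa$-drawing, write $P(A)=\bigcup_{H\in\cH(A)}P_H$ and
$D(A)=\diam P(A)$. We compare tiles and cells through the two densities
\[
a(z)=\frac{\ell(H_z)}{\sqrt{\kappa(H_z)\area(H_z)}},\qquad
b(z)=\diam(H_z)\sqrt{\frac{\kappa(H_z)}{\area(H_z)}} .
\]
They satisfy $\int_Ha^2=\ell(H)^2/\kappa(H)$ and $\int_Hab=\ell(H)\diam(H)$.
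Inside expectations, $a$ and $b$ stand for $a(0)$ and $b(0)$. The variable $b$ is
scale invariant, and \eqref{eq:kappa} says that $\E[b^2]<\infty$.

\subsection{A length-area estimate}

Let $tQ$ be the square concentric with $Q$ and of side $t|Q|$. Call $Q$
\emph{regular} if the cells meeting $2Q$ lie in $3Q$, and $\cH(I)$ is connected
for every horizontal or vertical segment $I\subseteq2Q$ of length at least $|Q|$.
By (III) and Lemma~\ref{lem:small}(a), a.s.\ every macroscopic sequence of
squares is eventually regular.

We truncate the tile sizes at the location and scale of $P(Q)$ by setting
\[
\ell_Q(H)=\big(\ell(H)\wedge D(Q)\big)\,\one\{\dist(P_H,P(Q))\le D(Q)\}.
\]
Define $a_Q\le a$ by using $\ell_Q$ in place of $\ell$. The truncation lets us
bound area and length in terms of the same quantity $D(Q)$.

\begin{lemma}\label{lem:length}
For every square $Q$ we have $\int_\C a_Q^2\le4D(Q)^2$. If $Q$ is regular, then
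\begin{equation}\label{eq:length}
|Q|\,D(Q)\le6\int_{3Q}a_Q\,b .
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=D(Q)$. The first bound is (D3) for a disk of radius $2\delta$
centered in $P(Q)$.

For $t\in[0,1]$, let $\gamma_t$ be the union of the boundary of $(1+t)Q$ and the
horizontal chord of this square at height $t|Q|$ above the bottom of $Q$. By
regularity, $\cH(\gamma_t)$ is connected. Let $V$ be the set of cells contained
in the interior of $(1+t)Q$. Cells are connected and adjacent cells intersect, so
$\cH(Q)\subseteq V\cup\cH(\gamma_t)$ and $\partial V\subseteq\cH(\gamma_t)$. By
(D2), $P(Q)$ lies in the convex hull of $P(\gamma_t)$. Hence
$D(\gamma_t)\ge\delta$.

The chord meets $Q$, so we may take $x$ in the tile of a cell of
$\cH(\gamma_t)\cap\cH(Q)$. Take $y\in P(\gamma_t)$ with $|x-y|\ge\delta/2$. By
(D1), there are points $x=x_0,\dots,x_k=y$ and distinct cells
$H^1,\dots,H^k\in\cH(\gamma_t)$ with $x_{i-1},x_i\in P_{H^i}$. Up to and
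including the first $i$ with $|x_i-x|\ge\delta/2$, we have
$\ell_Q(H^i)\ge|x_i-x_{i-1}|\wedge\delta$. Therefore
\[
\sum_{H\in\cH(\gamma_t)}\ell_Q(H)\ge\delta/2 .
\]
The set of $t$ for which a given cell $H$ meets $\gamma_t$ has measure at most
$3\diam(H)/|Q|$. Integrating over $t$ gives
$|Q|\delta\le6\sum_{H\in\cH(2Q)}\ell_Q(H)\diam(H)$. These cells lie in $3Q$, so
\eqref{eq:length} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
For a bounded drawing, (D3) gives $\int_\C a^2<\infty$. Fix $\rho>0$. For large
$k$, \eqref{eq:length} and the Cauchy--Schwarz inequality give
\[
\ell(H_0)\le D(S_k)\le\frac6{|S_k|}\int_{B(0;\rho)}ab
+6\Big(\int_{|z|>\rho}a^2\Big)^{1/2}
\Big(\frac1{|S_k|^2}\int_{3S_k}b^2\Big)^{1/2}.
\]
The last factor is bounded in $k$ by Lemma~\ref{lem:ergodic}, since $3S_k$
consists of nine squares of $\cD$. Letting $k\to\infty$ and then $\rho\to\infty$
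gives $\ell(H_0)=0$, a contradiction.
\end{proof}

\subsection{Existence of a covariant scale}

We now work in the setting of Theorem~\ref{thm:general}(b). Rotate the drawing by
an independent uniform angle, and add the result to the environment, modulo
translations and dilations of the drawing. Its conditional law depends only on
the associated map, so Section~\ref{sec:ergodic} applies. Translations and
dilations of $\omega$ move $\cH$ and $\cD$ and leave the tiles alone. We compute
with an arbitrary representative $P$ of the drawing.

\begin{proposition}\label{prop:scale}
There is a measurable $\lambda=\lambda(\omega,P)\in[0,\infty)$ with the following
properties. It is unchanged when $\omega$ or $P$ is translated, and it is
multiplied by $C/C'$ when they are dilated by $C$ and $C'$ respectively.
Moreover,
\[
\bP[\lambda>0]>0\qquad\text{and}\qquad\E[\lambda^2a^2]<\infty .
\]
\end{proposition}

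\begin{proof}
\textbf{Step 1: the least squares fits converge.} The multiple of $a$ closest to
$b$ in $L^2(T_m)$ is $\lambda_ma$, where
\[
\lambda_m=\frac{\av{ab}{T_m}}{\av{a^2}{T_m}} .
\]
Put $Y_m=\lambda_ma(0)$. It is scale invariant and does not depend on the
representative $P$. By the Cauchy--Schwarz inequality and \eqref{eq:block},
$\E[Y_m^2]\le\E[b^2]$.

Let $\mathcal V_m$ be the space of square integrable, scale invariant functions
$Y$ of $\omega$ for which $Y(z)/a(z)$ is a.e.\ constant on $T_m$. For such $Y$,
the choice of $\lambda_m$ gives $\av{Y(b-Y_m)}{T_m}=0$. By \eqref{eq:block},
\begin{equation}\label{eq:orth}
\E[Yb]=\E[YY_m]\qquad\text{for all }Y\in\mathcal V_m .
\end{equation}
If $n\ge m$, then $Y_n\in\mathcal V_n\subseteq\mathcal V_m$, so
$\E[Y_nY_m]=\E[Y_nb]=\E[Y_n^2]$. Thus
$\E[(Y_m-Y_n)^2]=\E[Y_m^2]-\E[Y_n^2]$. It follows that $\E[Y_m^2]$ decreases and
that $Y_m$ converges in $L^2$.

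Choose a deterministic subsequence $m_j$ along which $Y_m$ converges a.s. Let
$\lambda=\limsup_j\lambda_{m_j}$ if this is finite, and $\lambda=0$ otherwise.
Any two points lie in the same $m$-block for large $m$, so $\lambda$ transforms
as stated. Also $\lambda a(0)$ is the $L^2$ limit of $Y_m$. It remains to bound
$\|Y_m\|_2$ from below, uniformly in $m$.

\smallskip\noindent
\textbf{Step 2: the limit is not zero.} Fix $m$. For $n\ge m$, put $Q=\frac13T_n$
and $\delta=D(Q)$, and define
\[
Z_n=\frac{|T_n|}{\delta}\,a_Q(0),\qquad
W_n=\frac{|T_n|}{\delta}\,a(0)\,
\one\big\{D(T_m)\le\delta,\ \dist(P(T_m),P(Q))\le\delta\big\}.
\]
Both are scale invariant and independent of the representative $P$.
Lemma~\ref{lem:length} gives $\av{Z_n^2}{T_n}\le4$. It also gives
$\av{Z_nb}{T_n}\ge1/18$ when $Q$ is regular, which a.s.\ holds for all large $n$.
By \eqref{eq:block},
\begin{equation}\label{eq:Z}
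\E[Z_n^2]\le4,\qquad\liminf_{n\to\infty}\E[Z_nb]\ge1/18 .
\end{equation}

If $z\in T_n$ and $W_n(z)\ne0$, then the tile of $H_z$ has diameter at most
$\delta$ and lies within $3\delta$ of any fixed point of $P(Q)$. So (D3) gives
$\av{W_n^2}{T_n}\le9$, whence $\E[W_n^2]\le9$. Since $W_n(z)/a(z)$ is constant on
$T_m$, we have $W_n\in\mathcal V_m$.

Next, $Z_n\le W_n$ outside the event $E_n=\{Z_n>0,\ D(T_m)>\delta\}$. On $E_n$,
\[
\frac{\ell_Q(H_0)}\delta=\frac{\ell(H_0)}\delta\wedge1\ge\frac{\ell(H_0)}{D(T_m)},
\qquad\text{so}\qquad Z_n\ge|T_n|\,\frac{a(0)}{D(T_m)} .
\]
The right side tends to infinity a.s.\ as $n\to\infty$, whereas $Z_n$ is tight by
\eqref{eq:Z}. Hence $\bP[E_n]\to0$. By \eqref{eq:orth} and the Cauchy--Schwarz
inequality,
\[
\E[Z_nb]\le\E[W_nY_m]+\E[Z_nb\one_{E_n}]\le3\|Y_m\|_2+2\|b\one_{E_n}\|_2 .
\]
Letting $n\to\infty$ and using \eqref{eq:Z}, we get $\|Y_m\|_2\ge1/54$.
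\end{proof}

\subsection{Linearity on large scales}

\begin{proposition}\label{prop:linear}
Almost surely on $\{\lambda>0\}$, there is an invertible real-linear map $L$ such
that
\begin{equation}\label{eq:linear}
\sup\big\{|x-Lz|:\ z\in B(0;r),\ x\in P(\{z\})\big\}=o(r).
\end{equation}
\end{proposition}

\begin{proof}
We work on the invariant event $\{\lambda>0\}$. Off this event, the variables and
families of squares below are taken to be zero or empty. Replace $P$ by
$\lambda P$. The drawing is now determined by $\omega$ up to translation, and it
dilates together with $\omega$. In particular, $a(0)$ is scale invariant and
square integrable.

\smallskip\noindent
\textbf{Step 1: a Lipschitz bound.} Let $\Theta=1+54\,\ol{ab}$. Apply
\eqref{eq:length}, and then Lemma~\ref{lem:ergodic} to the nine squares forming
$3Q$. We find that a.s., along every macroscopic sequence in $\cD$, eventually
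\begin{equation}\label{eq:lip}
D(Q)\le\Theta|Q| .
\end{equation}

\smallskip\noindent
\textbf{Step 2: the average gradient converges.} Let $F(z)$ be the center of the
smallest disk containing $P(\{z\})$. For $z\in Q$, it lies in the convex hull of
$P(Q)$. Define a real-linear map $g(Q)$ by
\begin{align*}
|Q|\,g(Q)1&=(\text{mean of $F$ on the right side of $Q$})
-(\text{mean of $F$ on the left side}),\\
|Q|\,g(Q)i&=(\text{mean of $F$ on the top side of $Q$})
-(\text{mean of $F$ on the bottom side}).
\end{align*}
Its entries are at most $D(Q)/|Q|$ in absolute value. If $Q$ is divided into
finitely many squares, then $g(Q)$ is the area-weighted average of their values
of $g$, because interior sides cancel.

Let $\cB$ consist of the $1$-blocks and the parents of all squares of $\cD$ which
violate \eqref{eq:lip}. By Step 1, Lemma~\ref{lem:small}(b) applies to $\cB$. The
maximal squares of $\cB$ form a partition of the plane which is coarser than the
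$1$-blocks, and hence locally finite. Each of them satisfies \eqref{eq:lip},
since otherwise its parent would be in $\cB$. Let $Q^*$ be the one containing
$0$. Then $X=g(Q^*)/\Theta$ is bounded and scale invariant.

If $Q\in\cD$ lies in no square of $\cB$, it is a finite union of maximal squares
of $\cB$, so $g(Q)=\Theta\av XQ$. As $\cB$ contains no macroscopic sequence, this
holds eventually along every macroscopic sequence in $\cD$. By
Lemma~\ref{lem:ergodic}, applied to each entry of $X$, along every such sequence
\begin{equation}\label{eq:grad}
g(Q)\to L:=\Theta\ol X .
\end{equation}

\smallskip\noindent
\textbf{Step 3: summing the increments.} Fix $N\in\mathbb N$. For large $r$,
consider the squares of $\cD$ which meet $[-r,r]^2$ and have side
$s\in[r/N,2r/N)$. By \eqref{eq:lip} and \eqref{eq:grad}, all of them satisfy
$D(Q)\le\Theta s$ and $\|g(Q)-L\|\le1/N$. A row or column contains at most $2N+2$
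of them. Along a row the sum of the $s\,g(Q)1$ telescopes, and along a column so
does the sum of the $s\,g(Q)i$. Thus
\[
|F(z')-F(z)-L(z'-z)|=O(s)
\]
for $z,z'$ in the same row or column, with a constant depending only on $\Theta$
and $L$. Every $z\in B(0;r)$ is reached from $0$ by one row and one column, and
$P(\{z\})$ lies within $\Theta s$ of $F(z)$. So the supremum in
\eqref{eq:linear} is at most $|F(0)|+O(r/N)$. Since $N$ is arbitrary,
\eqref{eq:linear} follows.

\smallskip\noindent
\textbf{Step 4: $L$ is invertible.} Suppose not, and fix $\e\in(0,1)$. Then
$L(S_k)$ lies in a segment of length $O(|S_k|)$. By \eqref{eq:linear}, for large
$k$ the tiles of $\cH(S_k)$ have diameter at most $\e|S_k|$ and are covered by
$O(1/\e)$ disks of radius $\e|S_k|$. By (D3), $\av{a^2}{S_k}=O(\e)$, with a
constant depending only on $L$. Hence $\ol{a^2}=0$. This contradicts the last
claim of Lemma~\ref{lem:ergodic}, since $a>0$.
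\end{proof}

\subsection{Proof of Theorems~\ref{thm:pack} and~\ref{thm:unif}}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Consider the event that \eqref{eq:linear} holds for some invertible $L$. It is
measurable, since necessarily $Lz=\lim_nF(nz)/n$. Replacing $P$ by
$\alpha P+\beta$ changes $L$ to $\alpha L$, and replacing $\cH$ by $C(\cH-u)$
changes $L$ to $L/C$. So this event, and on it the quantities
\[
\bG=\frac{L^{\mathrm T}L}{|\det L|}\qquad\text{and}\qquad\sgn\det L,
\]
are invariant functions of $\cH$ alone. The event has positive probability by
Propositions~\ref{prop:scale} and~\ref{prop:linear}. By (II), it has probability
one, and $\bG$ and $\sgn\det L$ are deterministic.

Set $\bA=\diag(1,\sgn\det L)\,\bG^{1/2}$, so that $\det\bA=\pm1$. The matrix
$L\bA^{-1}$ has positive determinant and satisfies
$(L\bA^{-1})^{\mathrm T}L\bA^{-1}=|\det L|\,\mathbf I$. It is therefore
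multiplication by a complex number $\alpha\ne0$. The drawing $\alpha^{-1}P$
satisfies \eqref{eq:linear} with $L=\bA$, and Lemma~\ref{lem:small}(a) turns this
into \eqref{eq:general}.

For this drawing and any $\e>0$, all but finitely many cells satisfy
$P_H\subseteq B(\bA c(H);\e|c(H)|)$. If $\e<1/(2\|\bA^{-1}\|)$, such a tile can
meet $B(0;r)$ only when $|c(H)|\le2\|\bA^{-1}\|r$, and then its diameter is at
most $4\e\|\bA^{-1}\|r$. This proves the claim about tiles meeting $B(0;r)$.

Finally, applying a rotation $\mathbf R$ to $\cH$ changes $\bG$ to
$\mathbf R\bG\mathbf R^{-1}$. If $\cH$ is rotation invariant, the symmetric
matrix $\bG$ thus commutes with a rotation which preserves no line. So $\bG$ is
scalar, which means that $\bG=\mathbf I$ and $\bA=\diag(1,\pm1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pack} and~\ref{thm:unif}]
Take the drawings of Lemma~\ref{lem:drawings}. In each case the moment hypothesis
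is \eqref{eq:kappa}. An embedding onto $\D$ would give a bounded drawing, so
Theorem~\ref{thm:general}(a) proves parabolicity. The embedding is then unique up
to $x\mapsto\alpha x+\beta$, and Theorem~\ref{thm:general}(b) applies. All the
remaining claims follow, because each tile contains its vertex and each edge is
covered by the tiles of its two endpoints.
\end{proof}

\section{Extensions to general planar maps}\label{sec:ext}

Let $\cM$ have whole-plane topology. We use the conventions of \cite{HY}. If
$\cM$ is simple and $2$-connected, adding a vertex in each face, joined to the
vertices of that face, gives a simple infinite plane triangulation
$\mathcal T_\cM$. The packing of $\cM$ is the restriction of the packing of
$\mathcal T_\cM$.

For uniformization, first delete the loops bounding faces of degree one and
collapse the faces of degree two, until no such faces remain. This increases no
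degree and preserves adjacency between distinct vertices. Then glue regular
polygons of unit side to obtain $M$. Let $d(H)$ be the largest degree of a face
of $\cM$ at $H$.

\begin{theorem}\label{thm:ext}
Let $\cH$ satisfy (I)--(III), let its associated map $\cM$ have whole-plane
topology, and assume that
\[
\E\Big[\frac{\diam(H_0)^2}{\area(H_0)}
\big(\log^2(2+\deg(H_0))+d(H_0)^3\big)\Big]<\infty .
\]
\begin{enumerate}[(a)]
\item If $\cM$ is simple and $2$-connected, the conclusions of
Theorem~\ref{thm:pack} hold.
\item The conclusions of Theorem~\ref{thm:unif} hold. Moreover,
$\diam\varphi(f)=o(r)$ uniformly over the faces $f$ which are incident to a cell
of $\cH(B(0;r))$ or whose image meets $B(0;r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We build each tile from \emph{pieces} $\Pi_\sigma$. In (a), $\sigma$ ranges over
the vertices and faces of $\cM$, and $\Pi_\sigma$ is its disk in the packing of
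$\mathcal T_\cM$. These pieces satisfy (D3) with weights $\kappa_\sigma=16$.

In (b), $\sigma$ ranges over the vertices, edges and faces of the reduced map,
and $\Pi_\sigma=\varphi(K_\sigma)$, where $K_\sigma\subseteq U_\sigma\subseteq M$
are as follows.
\begin{itemize}
\item For a vertex $v$, $U_v$ is the open cone of radius $1/2$ at $v$, and $K_v$
is the closed cone of radius $1/3$.
\item For an edge $e$, $U_e$ is the open rhombus with diagonal $e$ whose sides
make angle $\pi/6$ with $e$. In coordinates where $e=[0,1]$, we take
$K_e=[\frac14,\frac34]\times[-\frac1{10},\frac1{10}]$.
\item For a face $f$, $U_f$ is its interior, and $K_f$ is the set of its points
at distance at least $1/10$ from its boundary.
\end{itemize}
The $K_\sigma$ cover $M$, and two distinct ones meet exactly when their indices
are incident. Sets $U_\sigma$ of the same type are disjoint. The hyperbolic
diameters of $K_v,K_e,K_f$ in $U_v,U_e,U_f$ are $O(\log(2+\deg v))$, $O(1)$ and
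$O(\deg f)$. The first bound is obtained as in Lemma~\ref{lem:drawings}. The last
holds because $K_f$ is convex and the hyperbolic density on it is at most $10$.
By Lemma~\ref{lem:koebe}, the pieces satisfy (D3) with weights $\kappa_\sigma$ of
the order of the squares of these bounds.

In both cases, let $P_H$ be the union of the pieces $\Pi_\sigma$ for which $H$ is
a vertex of $\sigma$, including $\sigma=H$. Property (D1) is clear.

For (D2), call $\sigma$ \emph{inner} if all its vertices are in $V$. Any other
piece which belongs to a tile of $V$, or which meets an inner piece, has a vertex
in $\partial V$. So it suffices to show that the inner pieces lie in the convex
hull of the other pieces that they meet. In (a), this is (D2) for
$\mathcal T_\cM$. In (b), those other pieces cover the boundary of the union of
the inner pieces, and a compact set lies in the convex hull of its boundary.

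For (D3), suppose that $P_H$ meets $B$. Every piece of $P_H$ meets $\Pi_H$, so
any two points of $P_H$ are joined by a chain of three pieces. Take such a chain
from a point of $P_H\cap B$ to a point at distance at least $(\ell(H)\wedge r)/2$
from it. Its first piece of diameter at least $(\ell(H)\wedge r)/6$ meets $2B$.
A piece belongs to $n_\sigma$ tiles, where $n_\sigma$ is the number of vertices
of $\sigma$. Thus (D3) for the pieces and the disk $2B$ gives (D3) for the tiles,
with $\kappa(H)=144\max_{\sigma\ni H}n_\sigma\kappa_\sigma$. This weight is
$O(\log^2(2+\deg H)+d(H)^3)$.

Theorem~\ref{thm:general} now gives the conclusions of Theorems~\ref{thm:pack}
and~\ref{thm:unif}, as before. Finally, $\varphi(f)$ is covered by the tiles of
the vertices of $f$, and they all contain $\Pi_f$. If $\varphi(f)$ meets
$B(0;r)$, then one of these tiles does. Its diameter is $o(r)$, so all of them
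meet $B(0;2r)$, and $\diam\varphi(f)=o(r)$. If $f$ is incident to a cell of
$\cH(B(0;r))$, then \eqref{eq:general} shows that $\varphi(f)$ meets a ball of
radius $O(r)$ about $0$, and the same bound applies.
\end{proof}

\end{document}
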